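\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Td}{{\mathbb T^d}}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Well-posedness by noise for the Newtonian vortex equation\\ with nonlinear mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation $u_t=\nabla\cdot(\gamma(u)\nabla \N(u))$, with $\N$ the Newtonian potential and $\gamma$ a nonlinear mobility, develops shocks. Its published global uniqueness theory covers only one-dimensional and radial solutions. We prove that an arbitrarily weak conservative noise, constant in space and driven by $d$ Brownian motions, makes the problem on the torus $\Td$ globally well-posed in every dimension. No symmetry or regularity of the data is required. The result applies to $\gamma(u)=u^\alpha$ with data bounded above and away from zero, and to the hyperbolic Keller--Segel model with arbitrary data.

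Solutions are unique path by path, depend on the data in a Lipschitz way in $L^1$, and are the limit of the vanishing viscosity method. They belong to $BV$ at every positive time and are Lipschitz continuous at almost every time. The same holds for fractional Brownian motion of any Hurst index. The proof rests on a multidimensional Oleinik inequality governed by the convex hull of the driving path. For every uniformly concave or convex mobility we also prove existence and uniqueness for $BV$ data under a Baire-generic uniform applied field.
\end{abstract}

\section{Introduction}

This paper concerns the Newtonian vortex equation
\begin{equation}\label{eq:vortex}
 u_t=\nabla\cdot(\gamma(u)\nabla \N(u)),\qquad \N=(-\Delta)^{-1}.
\end{equation}
When $\gamma(u)=u$ it describes vortex densities in superconductors, and bounded solutions are unique; see Lin and Zhang \cite{LZ}, Bertozzi, Laurent and L\'eger \cite{BLL}, and Serfaty and V\'azquez \cite{SV}. A nonlinear mobility turns \eqref{eq:vortex} into a nonlocal conservation law with shocks. Carrillo, G\'omez-Castro and V\'azquez studied $\gamma(u)=u^\alpha$ for $0<\alpha<1$ in \cite{CGV1} and for $\alpha>1$ in \cite{CGV2}. They obtained well-posedness for radial solutions through a Hamilton--Jacobi equation for the mass, and left the non-radial theory open.

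Chodron de Courcel and Elbar \cite{CE} constructed non-radial entropy solutions on the torus, for positive data if $\alpha<1$. They proved weak--strong uniqueness with respect to a class of continuous solutions, and they record uniqueness in general as an open problem. The same question arises for the hyperbolic Keller--Segel model, whose entropy solutions were constructed by Perthame and Dalibard \cite{PD}.

The obstruction is easy to locate. Kru\v zkov's method \cite{Kr} bounds the growth of $\|u-v\|_{L^1}$ by $\int|\nabla\N(u-v)|\,|\nabla v|$. For a bounded interaction kernel a $BV$ estimate closes the argument, see for instance \cite{PR}. For the Newtonian kernel one needs to control
\begin{equation}\label{eq:A}
 A[v]=\sup_x\int\frac{|\nabla v(y)|}{|x-y|^{d-1}}\,dy .
\end{equation}
Even a $BV$ bound is unavailable, because $\nabla\N(v)$ need not be Lipschitz when $v$ is merely bounded.

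\paragraph{Statement of the problem and outline of results.}
We work on $\Td=\R^d/\mathbb Z^d$, $d\ge2$, and add a flux driven by a continuous path $W:[0,T]\to\R^d$:
\begin{equation}\tag{P}\label{eq:P}
 du+\nabla\cdot\big(\gamma(u)\,K*u\big)\,dt+\sum_{i=1}^d\partial_i g(u)\circ dW^i=0,\qquad u(0)=u_0 .
\end{equation}
Equation \eqref{eq:vortex} corresponds to $K*u=-\nabla\N(u-\int u)$ and $W=0$. If $g=\gamma$, the new term simply adds a uniform applied field $\dot W(t)$ to the field generated by $u$.

Our main result, Theorem \ref{thm:main}, says that \eqref{eq:P} is globally well-posed when $1/|g''|$ is concave and $W$ satisfies a geometric condition that we call winding. Almost every path of a Brownian or fractional Brownian motion, of any positive amplitude, is winding (Theorem \ref{thm:fbm}). The choice $g(u)=u^2/2$ is allowed for every mobility. The choice $g=\gamma$ is allowed for the hyperbolic Keller--Segel model and for $\gamma(u)=u^\alpha$ with $1<\alpha\le2$. For $g=\gamma=u^\alpha$ with any $\alpha\neq1$, which includes the range of \cite{CGV1}, we prove existence and uniqueness for a residual set of paths (Theorem \ref{thm:generic}). We make no claim of uniqueness for $W=0$.

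The mechanism can be seen when $\gamma=0$ and $g(u)=u^2/2$. If $u$ is a solution, so is $u(t,x-\lambda(W_t-W_s))+\lambda$, and for $\lambda>0$ it lies above $u$ at time $s$. By comparison,
\[
 e\cdot\nabla u(t)\le1\qquad\text{for all } e\in\conv\{W_t-W_s:\ s\le t\}.
\]
If this hull contains a ball, then $u(t)\in BV$. If the ball is centred at the origin, then $u(t)$ is Lipschitz. The nonlocal drift erodes the convex set of admissible vectors $e$, at a rate that blows up logarithmically with the Lipschitz constant of $u$. We show that a winding path rebuilds the set faster than it is eroded.

Conservation laws with rough fluxes were introduced by Lions, Perthame and Souganidis \cite{LPS}. We use their notion of solution and their way of doubling variables. For local equations in several dimensions, Gess and Souganidis \cite{GS} and Chouk and Gess \cite{CG} showed by velocity averaging that such noise produces fractional Sobolev regularity. The closest predecessors of our gradient bound are the one-dimensional estimates of Hoel, Karlsen, Risebro and Storr{\o}sten \cite{HKRS} and the estimates of Gassiat and Gess \cite{GG} for Hamilton--Jacobi equations. Both involve the running extrema of a scalar path. For deterministic Oleinik inequalities in several dimensions see Hoff \cite{Ho}.

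Linear transport noise is known to restore uniqueness for a prescribed irregular drift \cite{FGP,GM}. If it is constant in space it cannot do so for \eqref{eq:vortex}, since it only translates the solution.

Section \ref{sec:def} contains the definitions and the main theorem. In Section \ref{sec:comp} we reduce uniqueness to a bound on \eqref{eq:A} for one solution. Section \ref{sec:grad} is devoted to the one-sided gradient bounds, and Section \ref{sec:exist} uses them to construct such a solution. Random paths are treated in Section \ref{sec:fbm} and generic paths in Section \ref{sec:generic}. Some open problems are listed in Section \ref{sec:open}.

\section{Entropy solutions and winding paths}\label{sec:def}

\subsection{Assumptions}

We fix $T>0$ and a compact interval $I$ in which the solutions take their values. The functions $\gamma$ and $g$ are smooth on $\R$, and only their restrictions to $I$ enter the equation. On the torus, $|x|$ is the distance to the origin. Balls are closed, and $B_r=B(0,r)$. We assume:
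\begin{enumerate}[({A}1)]
 \item $K\in C^1(\Td\setminus\{0\};\R^d)$ satisfies $|K(x)|\le C|x|^{1-d}$ and $|\nabla K(x)|\le C|x|^{-d}$. Moreover $\dv K=\kappa\delta_0+J$ with $\kappa\in\R$ and $J\in W^{1,1}(\Td)$.
 \item Either $\gamma\ge0$, $\kappa=1$ and $J=-1$, or $\gamma$ vanishes at both endpoints of $I$.
 \item $g''\neq0$ on $I$, and $1/|g''|$ is concave on $I$.
\end{enumerate}
Replacing $(g,W)$ by $(-g,-W)$, we always take $g''>0$.

The first case of (A2) covers \eqref{eq:vortex} with $\gamma(u)=u^\alpha$, $\alpha>0$, on any $I\subset(0,\infty)$, and with $\gamma(u)=u^2$ on any $I\subset[0,\infty)$. The second covers the hyperbolic Keller--Segel model, where $\gamma(u)=u(1-u)$, $I=[0,1]$ and $K*u=\nabla(1-\Delta)^{-1}u$.

If $u$ has values in $I$, then $b=K*u$ is bounded in $C^{1/2}$, $\dv b$ is bounded, and
\begin{equation}\label{eq:log}
 \|\nabla b\|_\infty\le C\log(2+\|\nabla u\|_\infty).
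\end{equation}
To see \eqref{eq:log}, split $K$ smoothly at radius $(2+\|\nabla u\|_\infty)^{-1}$. Put the derivative on $u$ in the near part and on the kernel in the far part.

\subsection{Entropy solutions}

It is convenient to allow a term $\nu\Delta u\,dt$, with $0\le\nu\le1$, on the right-hand side of \eqref{eq:P}. We write $\chi(t,x,\xi)=\mathbf 1_{\xi<u(t,x)}$. For $\varphi\in C_c^\infty(\Td\times\R)$ we put $\varphi_t(x,\xi)=\varphi(x-g'(\xi)W_t,\xi)$.

\begin{definition}
A function $u\in C([0,T];L^1(\Td))$ with values in $I$ is an \emph{entropy solution with path $W$ and viscosity $\nu$} if there is a finite measure $m\ge0$ on $(0,T)\times\Td\times I$ such that, for every $\varphi$,
\begin{equation}\label{eq:kin}
 \frac{d}{dt}\iint\chi\varphi_t\,dx\,d\xi=\iint\chi\big(\gamma'(\xi)\dv_x(b\varphi_t)+\nu\Delta_x\varphi_t\big)dx\,d\xi+\int F\varphi_t(x,u)\,dx-\iint\partial_\xi\varphi_t\;m
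\end{equation}
in $\mathcal D'(0,T)$, where
\begin{equation}\label{eq:bF}
 b=K*u,\qquad F=-\gamma(u)(\kappa u+J*u).
\end{equation}
Entropy solutions of \eqref{eq:P} are those with $\nu=0$ and $u(0)=u_0$.
\end{definition}

For Lipschitz $W$ and $\nu=0$ this is the kinetic form \cite{LPT} of Kru\v zkov's inequalities. Classical viscous solutions satisfy \eqref{eq:kin} with $m=\nu|\nabla u|^2\delta_{\xi=u}$.

\begin{lemma}\label{lem:basic}
Let \eqref{eq:kin} hold with some $b$ and $F$ such that $b$, $\dv b$ and $F$ are bounded. Then the mass of $m$ is at most $C$, and for $s\le t$ and $\psi\in C^\infty(\Td)$
\[
 \|u(t)\|_2^2\le\|u(0)\|_2^2+Ct,\qquad \Big|\int(u(t)-u(s))\psi\Big|\le C\|\psi\|_{C^2}\big(t-s+\diam W([s,t])\big).
\]
If $F=-\gamma(u)\dv b$, then $\int u$ is constant.
\end{lemma}

\begin{proof}
Take as $\varphi$ the functions $\xi$, $\psi(x+g'(\xi)W_s)$ and $1$, each multiplied by a cut-off in $\xi$ equal to one near $I$.
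\end{proof}

\subsection{Winding paths and the main theorem}

For $s\le t$ let
\[
 \CC(s,t)=\conv\{W_t-W_\sigma:\ s\le\sigma\le t\}.
\]

\begin{definition}
A continuous path $W$ is \emph{winding} with exponent $\theta\in(0,1)$ if there are $\beta,h_*>0$ such that:
\begin{enumerate}[(W1)]
 \item for all $h\le h_*$ and $t\in[h,T]$, the set $\CC(t-h,t)$ contains a ball of radius $h^\theta$;
 \item for all $h=2^{-k}\le h_*$, the set $E_k=\{t\in[h,T]: B_{h^\theta}\not\subset\CC(t-h,t)\}$ has measure at most $h^\beta$.
\end{enumerate}
\end{definition}

Thus the recent past of the path is never flat, and at most times it surrounds the present position.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A3)} and let $W$ be winding with exponent $\theta$. For every measurable $u_0:\Td\to I$, problem \eqref{eq:P} has exactly one entropy solution $u$. There are a constant $C$ and a function $k\in\bigcap_{p<\infty}L^p(0,T)$, both independent of the initial data, for which the following hold.
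\begin{enumerate}[\upshape(i)]
 \item Any two entropy solutions satisfy $\|u(t)-v(t)\|_1\le C\|u_0-v_0\|_1$ on $[0,T]$.
 \item For every $t\in(0,T]$ we have $|\nabla u(t)|(\Td)\le Ct^{-\theta}$. For almost every $t$,
 \[
  \|\nabla u(t)\|_\infty\le C\,2^{k(t)},\qquad \|\nabla (K*u)(t)\|_\infty\le Ck(t).
 \]
 \item Let $u_n$ be any entropy solutions with continuous paths $W^n$ and viscosities $\nu_n\ge0$. If $W^n\to W$ uniformly, $\nu_n\to0$ and $u_n(0)\to u_0$ in $L^1$, then $u_n\to u$ in $C([0,T];L^1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (iii) there is no relation between $\nu_n$ and $W^n$, and the approximate problems need not have unique solutions. Taking $W^n$ smooth shows that the noise is understood in the Stratonovich (Wong--Zakai) sense.
\end{remark}

\section{A comparison estimate}\label{sec:comp}

We compare an arbitrary entropy solution with a regular one. The argument combines the doubling of variables of \cite{LPS} with a weak--strong estimate like that of \cite{CE}. Assumption (A3) is not used here.

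\begin{proposition}\label{prop:comp}
Let $u$ be an entropy solution with path $\widetilde W$ and viscosity $\nu$, and let $b,F$ be given by \eqref{eq:bF}. Let $v\in C([0,T];L^1)\cap L^1(0,T;BV)$ take values in $I$ and satisfy \eqref{eq:kin} with path $W$, zero viscosity, field $c$ and source $G$. Assume that either $(c,G)$ is obtained from $v$ by \eqref{eq:bF}, or $(c,G)=(0,0)$. Then, for $0<\ee<1/2$,
\begin{equation}\label{eq:comp}
 \|(u-v)(t)\|_1\le\|(u-v)(0)\|_1+C\int_0^t\Big(\|u-v\|_1+\|F-G\|_1+\int|b-c|\,|\nabla v|\Big)ds+R,
\end{equation}
where
\[
 R=C\Big(\omega(\ee)+\sqrt\ee\int_0^T|\nabla v|(\Td)\,ds+\frac{\|\widetilde W-W\|_\infty+\nu}{\ee^2}\Big),\qquad \omega(\ee)=\sup_{t,\,|y|\le\ee}\|v(t,\cdot+y)-v(t)\|_1 .
\]
The constant $C$ does not depend on the paths.
\end{proposition}

\begin{proof}
\textbf{Step 1. Doubling.} Let $\bar\chi(t,y,\zeta)=\mathbf 1_{\zeta>v(t,y)}$ and let $\bar m$ be the kinetic measure of $v$. Then $\bar\chi$ satisfies \eqref{eq:kin} with $c$, $-G$, $-\bar m$ in place of $b$, $F$, $m$. With standard mollifiers $\rho_\ee$ on $\Td$ and $\eta_\delta$ on $\R$, set
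\[
 \Phi=\rho_\ee(x-y-\sigma)\,\eta_\delta(\xi-\zeta),\qquad \sigma=g'(\xi)\widetilde W_t-g'(\zeta)W_t .
\]
The functions differentiated in \eqref{eq:kin} are continuous and of bounded variation, so the product rule applies to them. Approximating $\rho_\ee(x-y)\eta_\delta(\xi-\zeta)$ in $C^2$ by sums of tensor products, we obtain
\begin{align*}
 \frac{d}{dt}\int\chi\bar\chi\Phi={}&\int\chi\bar\chi\big(\gamma'(\xi)\dv_x(b\Phi)+\gamma'(\zeta)\dv_y(c\Phi)+\nu\Delta_x\Phi\big)\\
 &+\int F\bar\chi\,\Phi|_{\xi=u}-\int G\chi\,\Phi|_{\zeta=v}-\int\bar\chi\,\partial_\xi\Phi\;m+\int\chi\,\partial_\zeta\Phi\;\bar m .
\end{align*}
The integrals are over all remaining variables except $t$. Only values of $\xi$ and $\zeta$ within $\delta$ of $I$ contribute, so a cut-off in these variables changes nothing. For such values
\[
 |\sigma|+|(\partial_\xi+\partial_\zeta)\sigma|\le Ca,\qquad a=\|\widetilde W-W\|_\infty+\delta\|W\|_\infty .
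\]

\noindent\textbf{Step 2. The kinetic measures.} We have
\[
 \int\bar\chi\,\partial_\zeta\Phi\,d\zeta=-\Phi|_{\zeta=v}\le0,\qquad -\int\chi\,\partial_\xi\Phi\,d\xi=-\Phi|_{\xi=u}\le0 .
\]
Hence the last two terms are bounded above by the integrals of $|(\partial_\xi+\partial_\zeta)\Phi|$ against $m$ and $\bar m$. By Lemma \ref{lem:basic} their total contribution is at most $Ca/\ee$. The viscous term is at most $C\nu/\ee^2$. In all the other terms we replace $\sigma$ by $0$, at a cost of $Ca/\ee^2$.

\smallskip\noindent\textbf{Step 3. Sources and drifts.} The two source terms now add up to
\[
 \iint\rho_\ee(x-y)\,(F(x)-G(y))\int_{-\infty}^{u(x)-v(y)}\eta_\delta\ \le\ \|F-G\|_1+C\omega(\ee).
\]
As $\delta\to0$, the drift terms converge to
\[
 \iint Q\,\Big(\rho_\ee\dv b(x)+\dv_y\big((c(y)-b(x))\rho_\ee\big)\Big),\qquad Q=\mathbf 1_{u(x)>v(y)}\big(\gamma(u(x))-\gamma(v(y))\big).
\]
Here $|Q|\le C|u(x)-v(y)|$. Also $|\nabla_yQ|\le C|\nabla v|$ as measures, because $Q$ is a Lipschitz function of $v(y)$. We integrate by parts in $y$ and use the $C^{1/2}$ bound on $b$. The drift terms are then at most
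\[
 C\Big(\|u-v\|_1+\omega(\ee)+\int\big(|b-c|+\sqrt\ee\big)|\nabla v|\Big).
\]
Finally, $\int\chi\bar\chi\rho_\ee\eta_\delta$ tends to $\iint(u(x)-v(y))_+\rho_\ee$, which is within $\omega(\ee)$ of $\|(u-v)_+\|_1$. Since $\|u-v\|_1=2\|(u-v)_+\|_1-\int(u-v)$ and mass is conserved, \eqref{eq:comp} follows.
\end{proof}

When $v$ solves \eqref{eq:P}, assumption (A1) gives $\|F-G\|_1\le C\|u-v\|_1$ and $\int|b-c||\nabla v|\le CA[v]\,\|u-v\|_1$. By Gronwall's lemma,
\begin{equation}\label{eq:gron}
 \sup_t\|(u-v)(t)\|_1\le\big(\|(u-v)(0)\|_1+R\big)\exp\Big(C\int_0^T(1+A[v(t)])\,dt\Big).
\end{equation}

\section{One-sided gradient bounds}\label{sec:grad}

In this section $W$ is smooth, and $D\ge1$ is an upper bound for $\diam W([0,T])$. We consider a smooth solution, with values in $I$, of
\begin{equation}\label{eq:visc}
 u_t+\big(g'(u)\dot W+\gamma'(u)b\big)\cdot\nabla u=\nu\Delta u+F,\qquad F=-\gamma(u)(\kappa u+J*u),
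\end{equation}
where $b$ is any smooth field. We put $z=g'(u)$ and
\[
 P(t)=\{e\in\R^d:\ e\cdot\nabla z(t,x)\le1\ \text{ for all }x\}.
\]
This set is closed and convex, and it contains the origin. Moreover
\begin{equation}\label{eq:ball}
 B(e,r)\subset P(t)\quad\Longleftrightarrow\quad e\cdot\nabla z(t)+r|\nabla z(t)|\le1\ \text{ on }\Td .
\end{equation}

\subsection{Translation and erosion}

\begin{lemma}\label{lem:erosion}
Let $V(t)=C_0(1+\|\nabla b(t)\|_\infty)$, where $C_0$ is large enough in terms of $\gamma,g,I,K,D$ and $\|b\|_\infty$. If $s<t$, $B(e,r)\subset P(s)\cap B_{3D}$ and $\int_s^tV\le r$, then
\[
 B\Big(e+W_t-W_s,\ r-\int_s^tV\Big)\subset P(t).
\]
\end{lemma}

The point is that $C_0$ depends neither on $\nu$ nor on $\dot W$.

\begin{proof}
Let $\varrho=1/g''$ and $q=\nabla z$, so that $\nabla u=\varrho(u)q$. Then
\[
 z_t+(z\dot W+\gamma'(u)b)\cdot\nabla z=\nu\big(\Delta z+\varrho'(u)|\nabla z|^2\big)+g''(u)F .
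\]
Define $\mathcal L=\partial_t+(z\dot W+\gamma'(u)b-2\nu\varrho'(u)q)\cdot\nabla-\nu\Delta$. Differentiating in $x$ gives $\mathcal Lq=\lambda q+S$, with
\[
 \lambda=-\dot W\cdot q-\gamma''\varrho\;b\cdot q+\nu\varrho\varrho''|q|^2,\qquad S_i=-\gamma'\,\partial_ib\cdot q+\partial_i(g''(u)F).
\]
By (A3) we have $\varrho\varrho''\le0$. By (A1), $\nabla J*u$ is bounded. Therefore
\[
 \lambda\le-\dot W\cdot q+C|q|,\qquad |S|\le C(1+\|\nabla b\|_\infty)|q|+C .
\]

For $\tau\in[s,t]$ set
\[
 e_\tau=e+W_\tau-W_s,\qquad r_\tau=r-\int_s^\tau V,\qquad \Gamma=e_\tau\cdot q+r_\tau|q| .
\]
By continuity we may first decrease $t$ and then $r$ slightly. So we may assume that $r_t>0$ and that $\Gamma<1$ at time $s$.

Suppose that $\Gamma$ reaches the value $1$ at a first time $\tau\le t$, at some point $x$. There $\mathcal L\Gamma\ge0$. Since $|e_\tau|+r_\tau\le4D$, we also have $1\le4D|q|$ at that point. In particular $|q|$ is smooth nearby, and $\mathcal L|q|\le\frac q{|q|}\cdot\mathcal Lq$ by convexity. Using $\Gamma=1$, we find at $(\tau,x)$
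\begin{align*}
 \mathcal L\Gamma&\le\dot W\cdot q-V|q|+\Big(e_\tau+r_\tau\frac q{|q|}\Big)\cdot(\lambda q+S)\\
 &\le\dot W\cdot q-V|q|+\lambda+4D|S|\ \le\ \big(-V+CD^2(1+\|\nabla b\|_\infty)\big)|q| .
\end{align*}
The terms in $\dot W$ have cancelled. The right-hand side is negative for large $C_0$, which is a contradiction. Hence $\Gamma<1$ up to time $t$, and we conclude by \eqref{eq:ball}.
\end{proof}

\subsection{Regeneration by the convex hull}

Lemma \ref{lem:erosion} can only shrink a ball. To recover what is lost, we use that $0\in P(\sigma)$ at every intermediate time $\sigma$.

\begin{lemma}\label{lem:regen}
Let $B(e,r)\subset P(s)\cap B_{3D}$ and $0<\int_s^tV\le\delta\le r/4$. Put $\mu=2\delta/r\le1/2$ and $e_t=e+W_t-W_s$. Then $|e_t|\le4D$ and
\[
 \mu e_t+(1-\mu)\,\CC(s,t)\subset P(t)\cap B_{3D}.
\]
\end{lemma}

\begin{proof}
Fix $\sigma\in[s,t]$ and let $e_\sigma=e+W_\sigma-W_s$. By Lemma \ref{lem:erosion}, $B(e_\sigma,r/2)\subset P(\sigma)\cap B_{4D}$. Since $P(\sigma)$ is convex and contains $0$, multiplying by $\mu$ gives $B(\mu e_\sigma,\delta)\subset P(\sigma)\cap B_{2D}$. We apply Lemma \ref{lem:erosion} again, from $\sigma$ to $t$. It shows that $P(t)$ contains the point
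\[
 \mu e_\sigma+W_t-W_\sigma=\mu e_t+(1-\mu)(W_t-W_\sigma).
\]
The norm of this point is at most $4D\mu+(1-\mu)D\le3D$. Now take the convex hull over $\sigma$.
\end{proof}

\section{Vanishing viscosity and well-posedness}\label{sec:exist}

Let $W$ be winding and $D=1+\diam W([0,T])$. For large $n$ choose a smooth path $W^n$ with $\|W^n-W\|_\infty\le2^{-n-2}$. Choose also smooth data $u_{0,n}:\Td\to I$ with
\begin{equation}\label{eq:data}
 u_{0,n}\to u_0\ \text{ in }L^1,\qquad \|\nabla g'(u_{0,n})\|_\infty\le1/r_n,\qquad r_n=2\cdot2^{(1-n)\theta}.
\end{equation}
Let $u_n$ solve \eqref{eq:visc} with this path and these data, with $\nu=2^{-n}$ and with $b=b_n=K*\rho_{2^{-n}}*u_n$. This is a semilinear parabolic problem, linear in the gradient. By (A2) and the maximum principle its solution stays in $I$, so it is smooth on $[0,T]$.

We use the notation $z$, $P$, $V$ of Section \ref{sec:grad} for $u_n$. The constant $C_0$ is independent of $n$. The hulls $\CC^n$ of $W^n$ are within Hausdorff distance $2^{-n-1}$ of those of $W$. Comparing support functions, we get
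\begin{equation}\label{eq:half}
 B(e,h^\theta)\subset\CC(t-h,t),\quad 2^{-n}\le h\le1\quad\Longrightarrow\quad B(e,h^\theta/2)\subset\CC^n(t-h,t).
\end{equation}

\subsection{Uniform estimates}

\begin{proposition}\label{prop:unif}
There are $h_0>0$ and an integer-valued function $k\ge1$ in $\bigcap_{p<\infty}L^p(0,T)$, both independent of $u_0$ and $n$, such that for large $n$ and all $t\in(0,T]$:
\begin{enumerate}[\upshape(a)]
 \item $P(t)\cap B_{3D}$ contains a ball of radius $r(t)=\frac18\min(t,h_0)^\theta$;
 \item if $k(t)\le n$, then $\|\nabla z(t)\|_\infty\le8\cdot2^{k(t)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\vartheta\in(\theta,1)$. Let $h_0\le\min(h_*,1/4)$ satisfy $h_0^{\vartheta-\theta}\le1/32$; it will be decreased in Step 3. No constant in this proof depends on $h_0$. We take $n$ so large that $2^{1-n}\le h_0$. Let $T_*\in[0,T]$ be the largest time such that
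\begin{equation}\label{eq:boot}
 \int_s^tV\le(t-s)^\vartheta\qquad\text{whenever }0\le s\le t\le T_*\text{ and }t-s\le h_0 .
\end{equation}

\noindent\textbf{Step 1. Proof of (a) for $t\le T_*$.} By \eqref{eq:data}, $B_{r_n}\subset P(0)\cap B_{3D}$. If $t\le2^{1-n}$, Lemma \ref{lem:erosion} and \eqref{eq:boot} give a ball in $P(t)$ of radius $r_n/2\ge r(t)$, centred in $B_D$. This proves (a) for such $t$.

For $t>2^{1-n}$ put $h=\frac12\min(t,h_0)\ge2^{-n}$ and $s=t-h\ge h$. Suppose that (a) holds at $s$. Then
\[
 \int_s^tV\le h^\vartheta\le h^\theta/32\le r(s)/4,
\]
so Lemma \ref{lem:regen} applies. By (W1) and \eqref{eq:half}, $P(t)\cap B_{3D}$ contains a ball of radius $h^\theta/4\ge r(t)$. Since $s\le t-2^{-n}$, a finite induction proves (a) on $(0,T_*]$.

\smallskip\noindent\textbf{Step 2. Proof of (b) for $t\le T_*$.} For $t\in(0,T]$, let $k_0(t)$ be the least integer $k$ such that $h=2^{-k}$ satisfies
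\begin{equation}\label{eq:k0}
 h\le\tfrac12\min(t,h_0),\qquad h^{\vartheta-\theta}\le\frac{r(t)}{128D}.
\end{equation}
Let $k(t)\le\infty$ be the least $k\ge k_0(t)$ with $t\notin E_k$. Clearly $k_0(t)\le C\log(1/\min(t,h_0))$. If $k(t)>\max(j,k_0(t))$, then $t\in E_i$ for some $i\ge j$. By (W2), such times form a set of measure at most $C2^{-\beta j}$. Hence
\begin{equation}\label{eq:kp}
 \|k\|_{L^p(0,T)}\le C_p\log(1/h_0)\qquad\text{for all }p<\infty .
\end{equation}

Now let $t\le T_*$ and $k(t)\le n$, and put $h=2^{-k(t)}$. Since $r(t-h)\ge r(t)/2$, we may use Lemma \ref{lem:regen} on $[t-h,t]$ with $r=r(t)/2$ and $\delta=h^\vartheta$. Indeed, by \eqref{eq:k0},
\[
 \mu=\frac{4h^\vartheta}{r(t)}\le\frac{h^\theta}{32D},\qquad\text{so that}\qquad \mu\le\frac12,\quad \mu|e_t|\le\frac{h^\theta}8 .
\]
As $t\notin E_{k(t)}$, \eqref{eq:half} gives $B_{h^\theta/4}\subset(1-\mu)\CC^n(t-h,t)$. Thus $B_{h^\theta/8}\subset P(t)$, and (b) follows from \eqref{eq:ball}.

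\smallskip\noindent\textbf{Step 3. Closing the bootstrap.} We claim that $V(t)\le Ck(t)$ on $(0,T_*]$. If $k(t)\le n$, this follows from (b) and \eqref{eq:log}. If $k(t)>n$, it follows from \eqref{eq:log} and $\|\nabla(\rho_{2^{-n}}*u_n)\|_\infty\le C2^n$.

Fix $p$ with $1-1/p>\vartheta$. For $s,t$ as in \eqref{eq:boot}, H\"older's inequality and \eqref{eq:kp} give
\[
 \int_s^tV\le C_p\log(1/h_0)\,h_0^{1-1/p-\vartheta}\,(t-s)^\vartheta\le\tfrac12(t-s)^\vartheta,
\]
once $h_0$ is small enough. For fixed $n$ the function $V$ is bounded. So if $T_*<T$, then \eqref{eq:boot} would extend beyond $T_*$. Hence $T_*=T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\noindent\textbf{Step 1. Existence.} By (a) and \eqref{eq:ball}, for each $t>0$ there is $e\in B_{3D}$ such that
\begin{equation}\label{eq:cone}
 r(t)\,|\nabla z(t)|\le1-e\cdot\nabla z(t).
\end{equation}
Integrating over the torus gives $\|\nabla u_n(t)\|_1\le C/r(t)$.

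Each $u_n$ satisfies \eqref{eq:kin} with the field $b_n$, so Lemma \ref{lem:basic} applies uniformly in $n$. Weak equicontinuity and the $BV$ bound make $(u_n)$ precompact in $C([t_0,T];L^1)$ for every $t_0>0$. Weak equicontinuity and the $L^2$ inequality give
\[
 \lim_{t_0\to0}\ \limsup_{n\to\infty}\ \sup_{t\le t_0}\|u_n(t)-u_0\|_2=0 .
\]
So a subsequence converges in $C([0,T];L^1)$ to some $v$ with $v(0)=u_0$.

Along it, $b_n$, $\dv b_n$ and the sources converge in $L^1$, and we may assume that the kinetic measures converge weakly. Passing to the limit in \eqref{eq:kin}, we see that $v$ is an entropy solution of \eqref{eq:P}. It inherits the $BV$ bound, inequality \eqref{eq:cone} in the sense of measures, and the bound in (b) whenever $k(t)<\infty$. With \eqref{eq:log}, this proves (ii) for $v$.

\smallskip\noindent\textbf{Step 2. The potential of $|\nabla v|$.} Fix $t$ with $k(t)<\infty$ and $x\in\Td$. Put $\ell=2^{-k(t)}$ and $\phi(y)=(|x-y|+\ell)^{1-d}$. We test \eqref{eq:cone}, for $z=g'(v)$, against $\phi$ and integrate by parts:
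\[
 r(t)\int\phi\,|\nabla z|\le\|\phi\|_1+3D\|z\|_\infty\|\nabla\phi\|_1\le Ck(t).
\]
This controls the part of \eqref{eq:A} where $|x-y|>\ell$. The remaining part is at most $C\ell\|\nabla z\|_\infty\le C$. Hence
\[
 A[v(t)]\le Ck(t)\,t^{-\theta}.
\]
Since $\theta<1$ and $k\in L^p$ for all finite $p$, the integral $\int_0^TA[v(t)]\,dt$ is bounded independently of $u_0$.

\smallskip\noindent\textbf{Step 3. Uniqueness and stability.} Let $u$ be any entropy solution with path $W$ and zero viscosity. Since $v\in C([0,T];L^1)$, we have $\omega(\ee)\to0$ as $\ee\to0$. So \eqref{eq:gron} yields $\sup_t\|(u-v)(t)\|_1\le C\|u(0)-u_0\|_1$. This proves uniqueness, and then (i) and (ii). For (iii), apply \eqref{eq:gron} to the given sequence and $v$, let $n\to\infty$, and then let $\ee\to0$. \qed

\section{Brownian and fractional Brownian paths}\label{sec:fbm}

\begin{theorem}\label{thm:fbm}
Let $W$ be a positive multiple of a $d$-dimensional fractional Brownian motion with Hurst index $H\in(0,1)$, and let $\theta\in(H,1)$. Then $W$ is almost surely winding with exponent $\theta$. Hence, under \textup{(A1)--(A3)} and outside a single null set of paths, the conclusions of Theorem \ref{thm:main} hold for all initial data and all $T$.
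\end{theorem}

Condition (W1) is essentially the H\"older roughness of Hairer and Pillai \cite{HP}. We include its short proof.

\begin{proof}
The amplitude only affects constants, so we take it equal to one.

\smallskip\noindent\textbf{Step 1. Condition (W1).} Fix $\theta'\in(H,\theta)$. For a unit vector $e$, the process $e\cdot W$ is a scalar fractional Brownian motion. Divide an interval of length $h$ into $N$ equal parts. The $N$ increments, divided by $h^H$, form a fixed nondegenerate Gaussian vector. So the oscillation of $e\cdot W$ on the interval is below $h^{\theta'}$ with probability at most $C_Nh^{N(\theta'-H)}$.

Take $N$ large. Sum this bound over $h=2^{-k}$, over the dyadic intervals of length $h$ in $[0,T]$, and over $e$ in an $h$-net of the sphere. By the Borel--Cantelli lemma, all these oscillations exceed $h^{\theta'}$ when $k$ is large.

The path is bounded, and every interval contains a dyadic one of at least a quarter of its length. Therefore, for all small $h$ and all $t$, the set $\CC(t-h,t)$ has width at least $ch^{\theta'}$ in every direction. By John's theorem it contains a ball of radius $ch^{\theta'}/(2d)$, which exceeds $h^\theta$ for small $h$.

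\smallskip\noindent\textbf{Step 2. A tail bound.} We claim that for some $\beta_0>0$
\begin{equation}\label{eq:tail}
 \mathbb P\big(B_\ee\not\subset\conv W([0,1])\big)\le C\ee^{\beta_0}.
\end{equation}
For $\Lambda\ge2$ let $Y_j=\Lambda^{jH}W(\Lambda^{-j})$. These are standard Gaussian vectors. For $i\ne j$, corresponding coordinates of $Y_i$ and $Y_j$ have covariance
\[
 0\le\tfrac12x^{-H}\big(1+x^{2H}-(1-x)^{2H}\big)\le C(x^H+x^{1-H}),\qquad x=\Lambda^{-|i-j|}.
\]
Given $\lambda\in(1,2]$, we can therefore fix $\Lambda$ so that, for every $N$, the covariance matrix of $(Y_1,\dots,Y_{2dN})$ has spectrum in $[1/\lambda,\lambda]$. The density of this vector is then at most $\lambda^{2d^2N}$ times the density of $2d^2N$ independent centred Gaussians of variance $\lambda$.

Split the $Y_j$ into $N$ consecutive blocks of length $2d$. Call a block good if its members lie within $1/(2\sqrt d)$ of the coordinate vectors $\pm e_1,\dots,\pm e_d$, respectively. In the independent model each block is good with probability at least $p_0=p_0(d)>0$. So the probability that no block is good is at most $(\lambda^{2d^2}(1-p_0))^N$. For $\lambda$ close to $1$ this decays exponentially in $N$.

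If some block is good, then for every unit vector $e$
\[
 \max_{[0,1]}e\cdot W\ge\frac{\Lambda^{-2dNH}}{2\sqrt d},
\]
so the hull contains the centred ball of this radius. This proves \eqref{eq:tail}.

\smallskip\noindent\textbf{Step 3. Condition (W2).} By stationarity of increments, time reversal and scaling, $\CC(t-h,t)$ has the law of $h^H\conv W([0,1])$. Fubini's theorem and \eqref{eq:tail} give $\mathbb E|E_k|\le CT2^{-k\beta_0(\theta-H)}$. Markov's inequality and the Borel--Cantelli lemma yield (W2) with $\beta=\beta_0(\theta-H)/2$.
\end{proof}

\section{Generic applied fields}\label{sec:generic}

The concavity in (A3) fails for $g(u)=u^\alpha$ when $\alpha<1$ or $\alpha>2$. In the sense of Baire category we can do without it.

\begin{theorem}\label{thm:generic}
Assume \textup{(A1)}, \textup{(A2)} and $g''\ne0$ on $I$. There is a dense $G_\delta$ set of paths $W\in C([0,T];\R^d)$ such that \eqref{eq:P} has exactly one entropy solution for every $u_0\in BV(\Td)$ with values in $I$. It is the limit in $C([0,T];L^1)$ of any entropy solutions with datum $u_0$, paths $W^n\to W$ and viscosities $\nu_n\to0$.
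\end{theorem}

This applies in particular to $u_t=\nabla\cdot\big(u^\alpha(\nabla\N(u-\int u)-\dot W)\big)$ with $0<\alpha<1$ and $I\subset(0,\infty)$. The proof uses a closed loop that acts like the Lasry--Lions regularisation \cite{LL} in each variable in turn.

\begin{lemma}\label{lem:loop}
For every $L>0$ there is a closed polygonal path of diameter at most $CL$ with the following property. The entropy solution of $v_t+\dot W\cdot\nabla g(v)=0$ along this path takes every measurable $v_0:\Td\to I$ to a function with Lipschitz constant at most $C/L$.
\end{lemma}

\begin{proof}
Extend $g$ from $I$ so that $0<c_1\le g''\le c_2$ on $\R$. In one space dimension, let $\mathcal T$ be the evolution along a move by $2L$ followed by a move by $-L$.

After the first move, $z=g'(v)$ satisfies Oleinik's inequality $z_x\le1/(2L)$. During the second move its jumps open into fans, and the characteristics $x-sz$ do not cross for $s<2L$. So during this move $z$ is the entropy solution of $z_s=zz_x$, and at $s=L$ it satisfies $|z_x|\le1/L$.

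Let $z^\lambda$ correspond to the datum $v_0+\lambda$ with $\lambda>0$, and let $\Lambda>c_2\lambda$. By the Lax--Oleinik formula \cite[Section 3.4]{Ev}, after the first move $z^\lambda(x)=(x-y)/(2L)$, where $y$ minimises
\[
 \Psi_{\lambda,x}(y)=\int_0^yv_0+\lambda y+2L\,g^*\Big(\frac{x-y}{2L}\Big).
\]
Since $(g^*)''\ge1/c_2$, the difference $\Psi_{\lambda,x}-\Psi_{0,x-2L\Lambda}$ is strictly decreasing in $y$. Hence the minimisers of the first function lie to the right of those of the second. This means that $z^\lambda(x)\le z(x-2L\Lambda)+\Lambda$.

We now use the Galilean invariance and the comparison principle of $z_s=zz_x$. At the end of the second move,
\[
 z^\lambda(x)\le z(x-L\Lambda)+\Lambda\le z(x)+2\Lambda .
\]
As $\mathcal T$ preserves order, it follows that $\mathcal T$ is Lipschitz in the supremum norm, with constant $2c_2/c_1$.

In $d$ dimensions, the same two moves along $\pm e_i$ act line by line. They produce the bound $|\partial_iv|\le C/L$, and they multiply the Lipschitz constants in the other coordinates by at most $2c_2/c_1$. Performing them along $e_1,\dots,e_d,-e_1,\dots,-e_d$ gives the required closed path.
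\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
\textbf{Step 1. The residual set.} Let $\mathcal O_j$ be the set of paths having a neighbourhood $\mathcal U$ and a number $\nu_0>0$ with the following property. Any two entropy solutions with paths in $\mathcal U$, viscosities at most $\nu_0$ and a common datum of total variation at most $j$ are within $1/j$ in $C([0,T];L^1)$. Each $\mathcal O_j$ is open.

For $W\in\bigcap_j\mathcal O_j$ uniqueness is immediate. Approximations as in the statement form a Cauchy sequence, and they exist when $W^n$ is smooth and $\nu_n>0$. By Lemma \ref{lem:basic} we can pass to the limit in \eqref{eq:kin}. It remains to show that $\mathcal O_j$ is dense.

\smallskip\noindent\textbf{Step 2. A pulsed path.} Fix a smooth path $W^0$ and a small $L$. Let $M=C/L\ge1$ be the bound of Lemma \ref{lem:loop}. There is $\tau>0$ with the following property. For data with Lipschitz constant at most $M$, and affine paths of slope at most $2\|\dot W^0\|_\infty$, problem \eqref{eq:P} has a solution with Lipschitz constant at most $2M$ for a time $\tau$.

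This is the usual local theory, cf.\ \cite{CE}. It also follows by vanishing viscosity from Lemma \ref{lem:erosion} and \eqref{eq:log}. To see this, use $z=u$ and a constant path in that lemma, and treat $g'(u)\dot W$ as a second bounded drift. We take $\tau=T/N\le L$ with $N$ an integer.

For $\epsilon<\tau/2$ define $W^\epsilon$ as follows. On $[i\tau,i\tau+\epsilon]$ it runs through the loop of Lemma \ref{lem:loop}, based at $W^0_{i\tau}$. On $[i\tau+\epsilon,(i+1)\tau]$ it moves affinely to $W^0_{(i+1)\tau}$. Then $\|W^\epsilon-W^0\|_\infty\le C(1+\|\dot W^0\|_\infty)L$.

Given $u_0$ of total variation at most $j$, let $v$ start from $u_0$ and solve the equation of Lemma \ref{lem:loop} on the short intervals, and \eqref{eq:P} on the long ones. Its total variation does not increase on the short intervals. Its Lipschitz constant is at most $2M$ on the long ones.

\smallskip\noindent\textbf{Step 3. Comparison.} Let $u$ be an entropy solution with datum $u_0$, path $\widetilde W$ and viscosity $\nu$. Apply \eqref{eq:comp} with $(c,G)=(0,0)$ on each short interval, and \eqref{eq:gron} on each long one. After $2N$ steps,
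\[
 \sup_t\|(u-v)(t)\|_1\le C(N,M,j)\Big(\epsilon+\sqrt\ee+\frac{\|\widetilde W-W^\epsilon\|_\infty+\nu}{\ee^2}\Big).
\]
Choose the pulse length $\epsilon$ and the mollification scale $\ee$ small. Then choose $\nu_0$ and a neighbourhood of $W^\epsilon$ so that the right-hand side is below $1/(2j)$. This shows that $W^\epsilon\in\mathcal O_j$. Since $W^0$ and $L$ were arbitrary, $\mathcal O_j$ is dense.
\end{proof}

\section{Extensions and open problems}\label{sec:open}

\begin{enumerate}
 \item Our constants degenerate as the amplitude of the noise tends to zero. Does this limit select a solution of \eqref{eq:vortex}, or a probability law on its entropy solutions?
 \item Does Theorem \ref{thm:main} hold without the concavity of $1/|g''|$? For $g=\gamma=u^\alpha$ with $\alpha<1$ we treat generic paths, but not Brownian ones.
 \item For $\alpha<1$ we need data bounded away from zero. The finite-mass problem on $\R^d$ of \cite{CGV1} is not covered, because the erosion rate in Lemma \ref{lem:erosion} is unbounded in the tails.
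 \item Fractional Brownian paths with $H$ close to $1$ are almost Lipschitz, but no Lipschitz path is winding. Can a bounded applied field, for instance a rotating one, enforce uniqueness?
\end{enumerate}

\end{document}
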